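\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand\RR{{\mathbb R}}
\newcommand\EE{{\mathbb E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Ramsey multiplicity and commonality of wheels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every wheel other than $K_4$ is common,
i.e., a random $2$-edge-coloring of a complete graph asymptotically minimizes the number of its monochromatic copies.
This confirms a conjecture of Grzesik, Lee, Lidick\'y and Volec.
Among odd wheels, only those with five and seven spokes were known to be common, both by flag algebra computations.
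Our proof covers these two cases as well and can be checked by hand,
so it also answers the question of Chen and of Lee
whether the commonality of the $5$-wheel can be proven without flag algebras.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the counting version of Ramsey's Theorem:
how few monochromatic copies of a graph $H$ can a $2$-edge-coloring of a large complete graph have?
The graph $H$ is called \emph{common} if the uniformly random coloring is asymptotically optimal.
The subject starts with the theorem of Goodman~\cite{Goo59} that the triangle is common.
Erd\H{o}s~\cite{Erd62} conjectured the same for all complete graphs, and Burr and Rosta~\cite{BurR80} for all graphs.
Both conjectures are false:
Sidorenko~\cite{Sid89} showed that the triangle with a pendant edge is not common,
Thomason~\cite{Tho89} showed that $K_4$ is not common, and
Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JagST96} extended the latter to all graphs containing $K_4$.

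Many of the known common graphs come from graphs with the \emph{Sidorenko property},
i.e., bipartite graphs whose density is minimized by a random graph among all graphs of a given edge density.
(A counterexample to the conjecture that all bipartite graphs have this property has recently been announced~\cite{Ope26}.)
Every graph with the Sidorenko property is common.
Moreover, let $H^{+a}$ be the graph obtained from $H$ by adding $a$ pairwise non-adjacent vertices joined to all vertices of $H$.
Sidorenko~\cite{Sid96} proved that $H^{+1}$ is common whenever $H$ is connected and has the Sidorenko property;
see~\cite{GrzLLV22,KraKL26,Che26b} for results with $a\ge 2$.
All these graphs are $3$-colorable, and much less is known beyond chromatic number three.
Common graphs of arbitrary chromatic number were constructed by Kr\'al', Volec and Wei~\cite{KraVW25}, see also~\cite{KoL23},
but these constructions rely on attaching large bipartite graphs to a graph of high chromatic number.

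\subsection{Commonality of wheels}

The \emph{$k$-wheel} $W_k$ is the graph $C_k^{+1}$.
Its added vertex is the \emph{hub}, and the $k$ edges at the hub are the \emph{spokes}.
The wheel $W_3$ is $K_4$, so it is not common.
Even cycles have the Sidorenko property, and so even wheels are common~\cite{JagST96,Sid96}.
Odd wheels have chromatic number four.
The argument for even wheels fails for them,
since the neighborhood of a vertex may contain many edges and no odd cycle.

Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason~\cite{JagST96} called the commonality of $W_5$
``the most interesting open problem in the area''.
It was established by Hatami, Hladk\'y, Kr\'al', Norine and Razborov~\cite{HatHKNR12}
by a computer-assisted application of the flag algebra method~\cite{Raz07},
and $W_5$ became the first graph known to be common and not $3$-colorable.
Grzesik, Lee, Lidick\'y and Volec~\cite{GrzLLV22} treated $W_7$ by the same method.
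They reported that $W_9$ was already beyond their computational capacity,
and they expected the following problem to have a positive answer.

\begin{problem}[{Grzesik, Lee, Lidick\'y and Volec~\cite[Section 1]{GrzLLV22}}]
\label{prob:1}
Is every odd wheel other than $K_4$ common?
\end{problem}

Chen~\cite{Che26a} has recently found elementary proofs for two $5$-vertex graphs
whose commonality had been known only through flag algebras.
His paper closes with the following question, which was also raised by Lee.

\begin{problem}[{Chen~\cite[Section 5]{Che26a}}]
\label{prob:2}
Can the commonality of $W_5$ be proven without flag algebras?
\end{problem}

\subsection{Our results}

We answer both questions in the affirmative.

\begin{theorem}
\label{thm:main}
The wheel $W_k$ is common if and only if $k\ge 4$.
\end{theorem}

One argument covers all $k\ge 5$, and it uses neither flag algebras nor a computer.
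To the best of our knowledge, the odd wheels with at least five spokes
form the first infinite family of $4$-critical graphs known to be common.
The argument also applies when the rim is any union of cycles of length at least four,
and it shows that only quasirandom colorings are asymptotically optimal.
We state this in the language of graphons, which is recalled in Section~\ref{sec:prelim}.

\begin{theorem}
\label{thm:cone}
Let $H$ be a triangle-free $2$-regular graph with $k\ge 5$ vertices.
Every graphon $W$ satisfies
\[t(H^{+1},W)+t(H^{+1},1-W)\ge 2^{1-2k}\left(1+\frac{t(C_4,2W-1)}{1000}\right)^{k/5}.\]
In particular, the left side is at least $2^{1-2k}$, with equality only if $W=1/2$ almost everywhere.
\end{theorem}

Together with the known results on $K_4$ and $W_4$, this gives a characterization:
for a $2$-regular graph $H$, the graph $H^{+1}$ is common if and only if $H$ is triangle-free.

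\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

Our starting point is an idea of Kr\'al', Krnc, Ku\v{c}er\'ak, Lidick\'y and Volec~\cite{KraKKLV26},
who counted blow-ups of the cyclic triangle in regular tournaments by working inside common neighborhoods.
They observed that the density of two-edge paths between two points is a symmetric function of the points.
Hence, an edge between these points contributes a factor of exactly $1/2$,
and a density that cannot be bounded on its own cancels from their estimates.
We use the same mechanism with the two colors in place of the two orientations of an edge.
Our colorings need not be regular, but the error that this causes is antisymmetric and integrates to zero (Lemma~\ref{lm:half}).

Encode the coloring by a symmetric function $U$ with values in $[-1,1]$,
and let $Q(x,y)=\int U(x,z)U(z,y)\dd z$.
Choose a color and a point $x$ at random.
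Let $B$ be the adjacency operator of this color inside the neighborhood of $x$ in this color,
scaled so that its largest eigenvalue $\lambda$ equals one for the random coloring.
We need to show that $\EE\tr B^k\ge 1$.
For odd $k$, the obstacle is the negative eigenvalues $-\nu_i$ of $B$.
By convexity, it suffices to show that $\max\{\lambda^5-\sum\nu_i^5,0\}$ has expectation at least one,
a statement that no longer involves $k$.

The following heuristic calculation shows why this should hold.
Suppose that every point has equal degrees in the two colors, so that $\nu_i\le 1$.
Let $P$ be the \emph{house}, i.e., the $5$-cycle with one chord.
An expansion of a fourth moment bounds the loss:
\[\EE\sum\nu_i^5\le\EE\sum\nu_i^4\le 4\,t(C_4,U)+4\,t(P,U).\]
To find a matching gain, we test $B$ on the function $y\mapsto 1+\theta Q(x,y)$.
The halving identity lets us average over the hub, and if we ignore the normalization of the test function, we get
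\[\EE\lambda^5\gtrsim 1+5(2\theta-\theta^2)\,t(C_4,U)+10\theta^2\,t(P,U).\]
We have no useful bound on $t(P,U)$, but this density cancels when $\theta^2=2/5$.
For this $\theta$, the coefficient $5(2\theta-\theta^2)$ exceeds $4.3$, so the gain is larger than the loss.

The actual proof must account for the normalization and for unequal degrees.
We do so by taking $\theta=0.64$ and adding a quadratic term to the test function.
Section~\ref{sec:cycles} contains the eigenvalue estimates and Section~\ref{sec:average} the averaging argument.
What remains is an elementary inequality for a single hub, which is proven in Section~\ref{sec:single}.

\section{Preliminaries}
\label{sec:prelim}

We write $s_+$ for $\max\{s,0\}$. All decimal numbers in this paper are exact.
A \emph{kernel} is a bounded symmetric measurable function $U:[0,1]^2\to\RR$,
and a \emph{graphon} is a kernel with values in $[0,1]$.
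The \emph{density} of a graph $H$ in a kernel $U$ is
\[t(H,U)=\int\prod_{ij\in E(H)}U(x_i,x_j)\prod_{i\in V(H)}\mathrm{d}x_i.\]
A graph $H$ is common if and only if $t(H,W)+t(H,1-W)\ge 2^{1-|E(H)|}$ for every graphon $W$;
see~\cite{Lov12,GrzLLV22}.
The density $t(C_4,U)$ is the sum of the fourth powers of the eigenvalues of $U$,
so it is positive unless $U=0$ almost everywhere.
We need the following known facts only for the cases $k=3$ and $k=4$ of Theorem~\ref{thm:main}.

\begin{proposition}[\cite{Tho89,JagST96,Sid96}]
\label{prop:known}
The wheel $W_3=K_4$ is not common, and the wheel $W_4$ is common.
\end{proposition}

Every graphon is an $L^1$-limit of step graphons, and densities are continuous under such limits.
It is therefore enough to prove the inequality of Theorem~\ref{thm:cone} for step graphons.
We fix a step graphon $W$ from now on, so that all operators below have finite rank. Set
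\[U=2W-1,\qquad d(x)=\int U(x,y)\dd y,\qquad Q(x,y)=\int U(x,z)U(z,y)\dd z.\]
These three functions take values in $[-1,1]$, and $Q$ is symmetric. Moreover,
\begin{equation}
\int Q=\int d^2,\qquad \int Q^2=t(C_4,U),\qquad \int Q^3=t(K_{2,3},U),
\label{eq:Q}
\end{equation}
where the powers are pointwise.

From now on, a \emph{hub} is a pair $(\sigma,x)\in\{-1,1\}\times[0,1]$, i.e., a color and a point.
The symbol $\EE$ denotes the expectation over a uniformly random hub.
The following objects depend on the hub, although the notation does not show it.
The \emph{neighborhood measure} $\mu$ on $[0,1]$ is given by
\[\mathrm{d}\mu(y)=(1+\sigma U(x,y))\dd y.\]
Its total mass is $N=1+n\in[0,2]$, where $n=\sigma d(x)$.
As $n$ changes sign with $\sigma$, we have
\begin{equation}
\EE\,n=\EE\,n|n|=0.
\label{eq:odd}
\end{equation}
We set $q(y)=Q(x,y)$.
We write $\ip{\cdot}{\cdot}$ for the inner product of $L^2(\mu)$ and define two self-adjoint operators on this space:
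\[(Xf)(y)=\int\sigma U(y,z)f(z)\dd\mu(z)\qquad\mbox{and}\qquad Bf=Xf+\int f\dd\mu.\]
The kernel $1+\sigma U$ of $B$ is $2W$ if $\sigma=1$ and $2(1-W)$ if $\sigma=-1$; in particular, it is non-negative.

For $\ell\ge 3$, the trace $\tr B^\ell$ is the integral, with respect to $\mu^\ell$,
of the product of this kernel over the edges of $C_\ell$.
Hence, if $H$ is a disjoint union of cycles of lengths $k_1,\ldots,k_j$ and $k=k_1+\cdots+k_j$, then
\begin{equation}
t(H^{+1},W)+t(H^{+1},1-W)=2^{1-2k}\;\EE\prod_{i=1}^j\tr B^{k_i}.
\label{eq:trace}
\end{equation}

\section{Cycles in a neighborhood}
\label{sec:cycles}

Counting cycles by eigenvalues is a standard tool in the study of common graphs, see e.g.~\cite{KraNNVW22,KraVW25}.
Here we use it to reduce all cycle lengths to one quantity.
Fix a hub.
Let $\lambda$ be the largest positive eigenvalue of $B$, with $\lambda=0$ if there is none,
and let $-\nu_1,-\nu_2,\ldots$ be the negative eigenvalues of $B$ listed with multiplicities.
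Define
\[v=\lambda-1,\qquad h=\Bigl(\lambda^5-\sum_i\nu_i^5\Bigr)_+,\qquad T=\tr X^4.\]

\begin{lemma}
\label{lm:power}
For every hub and every integer $\ell\ge 4$, we have $\tr B^\ell\ge h^{\ell/5}$.
\end{lemma}

\begin{proof}
If $h=0$, the claim holds because the kernel of $B$ is non-negative.
If $\ell=4$, then $\tr B^4\ge\lambda^4\ge h^{4/5}$.
If $h>0$ and $\ell\ge 5$, then
\[\lambda^\ell=\Bigl(h+\sum_i\nu_i^5\Bigr)^{\ell/5}\ge h^{\ell/5}+\sum_i\nu_i^\ell,\]
and so $\tr B^\ell\ge\lambda^\ell-\sum_i\nu_i^\ell\ge h^{\ell/5}$.
\end{proof}

The next lemma charges the negative eigenvalues to $T$.
We set
\[c=1.024\qquad\mbox{and}\qquad p(r)=r^4(r-c)_+.\]
The function $p$ is non-decreasing and convex on $[0,\infty)$, and it vanishes on $[0,1]$.

\begin{lemma}
\label{lm:negative}
Every hub satisfies $h+cT\ge\lambda^5-p(\min\{\lambda,N\})$.
\end{lemma}

\begin{proof}
Let $M=(\sum_i\nu_i^4)^{1/4}$.
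The operator $B-X$ is positive semidefinite.
By the min-max principle, the $i$-th most negative eigenvalue of $X$ is at most that of $B$, which gives $M^4\le T$.
We also have $T\le N^4$ because $|U|\le 1$.
Thus $r=\min\{\lambda,M\}$ is at most $\min\{\lambda,N\}$.
Since $\sum_i\nu_i^5\le M^5$, we get
\[h+cT\ge(\lambda^5-M^5)_++cM^4\ge\lambda^5-r^5+cr^4\ge\lambda^5-p(r),\]
and the monotonicity of $p$ finishes the proof.
\end{proof}

\section{Averaging over the hub}
\label{sec:average}

We begin with our counterpart of the halving identity from~\cite{KraKKLV26}.
Its first part says that a spoke has no effect on the average of any function of $Q$.
Its second part says that, on average, the degree of a neighbor of the hub can be replaced with the degree of the hub.

\begin{lemma}
\label{lm:half}
Every bounded measurable function $\Phi:[-1,1]\to\RR$ satisfies
\begin{align}
\EE\int\Phi(q)\dd\mu & =\int\Phi(Q(x,y))\dd x\dd y\qquad\mbox{and}\label{eq:half1}\\
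\EE\ip{\Phi(q)}{X1} & =\EE\int\Phi(q)(q+n)\dd\mu.\label{eq:half2}
\end{align}
\end{lemma}

\begin{proof}
The average of $1+\sigma U(x,y)$ over $\sigma$ is one, which gives \eqref{eq:half1}.
Next,
\[(X1)(y)=\int\sigma U(y,z)(1+\sigma U(x,z))\dd z=q(y)+\sigma d(y).\]
The average of $\sigma(1+\sigma U(x,y))$ over $\sigma$ is $U(x,y)$.
So the two sides of \eqref{eq:half2} differ by
\[\int\Phi(Q(x,y))\,U(x,y)\,(d(y)-d(x))\dd x\dd y.\]
The integrand changes sign when $x$ and $y$ are swapped, and so the integral is zero.
\end{proof}

We next bound the average of $T$.
The proof uses the usual expansion into subgraphs with an even number of edges, see e.g.~\cite{JagST96,GrzLLV22}.
This is the step where the density of the house cancels.

\begin{lemma}
\label{lm:house}
We have $\displaystyle\EE\,T\le\EE\left[2\ip{q}{Xq}+\int(q^2+3q^3)\dd\mu\right]$.
\end{lemma}

\begin{proof}
With indices modulo four,
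\[T=\int\prod_{i=1}^4U(y_i,y_{i+1})\,(1+\sigma U(x,y_i))\dd y_1\dd y_2\dd y_3\dd y_4.\]
When we expand the product and average over $\sigma$, only the terms with an even number of spokes remain.
Each of the four pairs of consecutive spokes gives the house $P$,
and each of the two pairs of opposite spokes gives $K_{2,3}$. Hence
\[\EE\,T=t(C_4,U)+4\,t(P,U)+2\,t(K_{2,3},U)+t(W_4,U).\]
Let $Q_3(x,y,y')=\int U(x,z)U(y,z)U(y',z)\dd z$. Since $|U|\le 1$,
\[t(W_4,U)=\int U(x,y)U(x,y')Q_3(x,y,y')^2\dd x\dd y\dd y'\le\int Q_3^2=t(K_{2,3},U).\]
Finally, the average of $\sigma(1+\sigma U(x,y))(1+\sigma U(x,z))$ over $\sigma$ is $U(x,y)+U(x,z)$, and so
\[\EE\ip{q}{Xq}=2\int U(x,y)\,Q(x,y)\,U(y,z)\,Q(z,x)\dd x\dd y\dd z=2\,t(P,U).\]
The lemma now follows from \eqref{eq:Q} and \eqref{eq:half1}.
\end{proof}

We now define the test function.
Let $\theta=0.64$, so that $5\theta^2=2c$. For $s\in[-1,1]$, set
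\begin{align*}
w(s) & =(s_+)^2/4,\\
\xi(s) & =\theta s+w(s),\\
F(s) & =5\bigl(2s\,\xi(s)-\xi(s)^2-1.53\,(1-s)\,w(s)\bigr)-c\,(s^2+3s^3).
\end{align*}
Expanding the last expression gives
\begin{equation}
F(s)=\begin{cases}
s^2\,(1.4155-0.2595\,s-0.3125\,s^2) & \mbox{if $s\ge 0$, and}\\
3.328\,s^2+3.072\,|s|^3 & \mbox{if $s\le 0$.}
\end{cases}
\label{eq:F}
\end{equation}
For a given hub, we abbreviate $w(q)$ and $\xi(q)$ to $w$ and $\xi$, and we define
\[S=\int\xi\dd\mu,\qquad Z=\int w\dd\mu,\qquad R=\int\xi^2\dd\mu\]
and
\[\Lambda=cT+15n^2+20nS+5S^2+5Z(2S-Z)+\int F(q)\dd\mu-5v(N+2S+R).\]

\begin{lemma}
\label{lm:test}
We have $\EE\,\Lambda\le 0$.
\end{lemma}

\begin{proof}
Fix a hub and let $g=1+\xi$.
Then $\ip{g}{g}=N+2S+R$ and $\ip{g}{Bg}\le\lambda\ip{g}{g}$, so
\begin{equation}
v(N+2S+R)\ge\ip{g}{Bg}-(N+2S+R).
\label{eq:Rayleigh}
\end{equation}
Expanding $g$, we get
\[\ip{g}{Bg}=(N+S)^2+\ip{1+2\xi}{X1}+\theta^2\ip{q}{Xq}+\ip{w}{X(2\theta q+w)}.\]
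The functions $w$ and $1.53-2\theta q-w$ are non-negative, and the kernel of $X$ is at most one.
Since $\int(2\theta q+w)\dd\mu=2S-Z$, this yields
\[\ip{w}{X(1.53-2\theta q-w)}\le Z\,(1.53\,N-2S+Z).\]
Consequently,
\begin{align*}
\ip{g}{Bg}\ge{} & (N+S)^2+\ip{1+2\xi+1.53\,w}{X1}\\
& +\theta^2\ip{q}{Xq}-1.53\,NZ+Z(2S-Z).
\end{align*}
By \eqref{eq:half2}, the second term on the right has the same expectation as
\[\int(1+2\xi+1.53\,w)\,q\dd\mu+n\,(N+2S+1.53\,Z).\]
We substitute these two facts into \eqref{eq:Rayleigh} and use $N=1+n$ to obtain
\begin{align*}
\EE\,v(N+2S+R)\ge\EE\Bigl[\, & 2nN+\int q\dd\mu+4nS+S^2+Z(2S-Z)+\theta^2\ip{q}{Xq}\\
& +\int\bigl(2q\xi-\xi^2-1.53\,(1-q)\,w\bigr)\dd\mu\Bigr].
\end{align*}
We have $\EE\,nN=\EE\,n^2$ by \eqref{eq:odd}, and $\EE\int q\dd\mu=\EE\,n^2$ by \eqref{eq:Q} and \eqref{eq:half1}.
So the first two terms in the bracket contribute $3\,\EE\,n^2$.
Now multiply the inequality by five.
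As $5\theta^2=2c$, Lemma~\ref{lm:house} gives
\[5\theta^2\,\EE\ip{q}{Xq}\ge\EE\left[cT-c\int(q^2+3q^3)\dd\mu\right],\]
and the resulting inequality is $\EE\,\Lambda\le 0$.
\end{proof}

\section{The inequality for a single hub}
\label{sec:single}

In this section, we bound $h+\Lambda$ from below for each hub separately and then deduce our theorems.
The bound rests on three elementary lemmas.
The first one splits $F$ into two parts:
one is used against the term $5vR$ of $\Lambda$, and the other is the function
\[G(s)=\begin{cases}
1.4\,s^2(1-s) & \mbox{if $s\ge 0$, and}\\
8\,\xi(s)^2=3.2768\,s^2 & \mbox{if $s\le 0$.}
\end{cases}\]
We also set $\varphi(v)=\min\{13v^3,\,4.7v^2\}$ for $v\ge 0$.

\begin{lemma}
\label{lm:F}
The following holds for all $s\in[-1,1]$ and $v\ge 0$:
\begin{align}
F(s) & \ge G(s)+0.842\,|s|^3+0.001\,s^2,\label{eq:F1}\\
5v\,\xi(s)^2 & \le 0.842\,|s|^3+\varphi(v).\label{eq:F2}
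\end{align}
\end{lemma}

\begin{proof}
We use \eqref{eq:F}.
If $s\le 0$, then $F(s)-G(s)=0.0512\,s^2+3.072\,|s|^3$.
If $s\ge 0$, then
\begin{align*}
F(s)-G(s) & =s^2\,(0.0155+1.1405\,s-0.3125\,s^2)\\
& \ge s^2\,(0.0155+0.828\,s)\ge s^2\,(0.001+0.842\,s).
\end{align*}
This proves \eqref{eq:F1}.

Next, $|\xi(s)|\le 0.89\,|s|$, and so $5v\,\xi(s)^2\le 3.9605\,vs^2$.
Since
\[27\cdot 13\cdot 0.421^2>62.2>3.9605^3\qquad\mbox{and}\qquad 4\cdot 4.7\cdot 0.842>15.8>3.9605^2,\]
the AM--GM Inequality shows that $3.9605\,vs^2$ is at most $13v^3+2\cdot 0.421\,|s|^3$
and also at most $4.7v^2+0.842\,s^4$.
As $s^4\le|s|^3$, this proves \eqref{eq:F2}.
\end{proof}

The second lemma shows that the integral of $G$ increases the coefficient of $S^2$. Let
\[D=5S^2+5Z(2S-Z)+\int G(q)\dd\mu.\]

\begin{lemma}
\label{lm:D}
Every hub satisfies $D\ge 5S^2$. Moreover,
\begin{itemize}
\item if $N\le 1$, then $D\ge 7S^2$, and
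\item if $S<0$, then $D\ge(5+8/N)\,S^2\ge 9S^2$.
\end{itemize}
\end{lemma}

\begin{proof}
If $N=0$, then $D=S=0$. So assume that $N>0$.
The function $\xi(s)-3.56\,w(s)$ equals $0.64\,s(1-s)$ for $s\ge 0$ and $\xi(s)$ for $s\le 0$.
Since $3.4\cdot 0.64^2<1.4$, we have $G(s)\ge 3.4\,(\xi(s)-3.56\,w(s))^2$ on $[-1,1]$.
The Cauchy--Schwarz Inequality gives
\[\int G(q)\dd\mu\ge\frac{3.4}{N}\,(S-3.56\,Z)^2.\]
Using $N\le 2$ and $N\le 1$, respectively, we obtain
\begin{align*}
D-5S^2 & \ge 1.7\,S^2-2.104\,SZ+16\,Z^2\qquad\mbox{and}\\
D-7S^2 & \ge 1.4\,S^2-14.208\,SZ+38\,Z^2.
\end{align*}
Both quadratic forms are positive definite; for the second one, note that $14.208^2<202<4\cdot 1.4\cdot 38$.

Now suppose that $S<0$.
The function $\xi-3.56\,w$ is non-negative where $q\ge 0$,
so the integral of $|\xi|$ over the set where $q<0$ is at least $|S|+3.56\,Z$.
Let $b=8/N\ge 4$.
The Cauchy--Schwarz Inequality gives $\int G(q)\dd\mu\ge b\,(|S|+3.56\,Z)^2$. As $Z\ge 0$,
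\[D\ge(5+b)\,S^2+(7.12\,b-10)\,|S|Z+(3.56^2\,b-5)\,Z^2\ge(5+b)\,S^2.\qedhere\]
\end{proof}

The third lemma concerns the convexity of the fifth power. For $v\ge -1$, let
\[\psi(v)=(1+v)^5-1-5v=v^2\,(10+10v+5v^2+v^3).\]
The last factor is increasing in $v$ and equals $4$ at $v=-1$, so
\begin{equation}
\psi(v)\ge 4v^2\qquad\mbox{for all $v\ge -1$.}
\label{eq:psi}
\end{equation}
For real numbers $v,n\ge 0$, define
\[\Gamma(v,n)=\psi(v)-p(1+\min\{v,n\})-(1+n)\,\varphi(v).\]

\begin{lemma}
\label{lm:Gamma}
We have
\[\Gamma(v,n)\ge\begin{cases}
9.55\,v^2-13.55\,vn & \mbox{if $0\le n\le v$, and}\\
-4v^2-4.7\,v(n-v) & \mbox{if $0\le v\le n\le 1$.}
\end{cases}\]
\end{lemma}

\begin{proof}
We may assume that $v>0$, as $\Gamma(0,n)=0$. First,
\[\Gamma(v,0)\ge\psi(v)-13v^3\ge v^2\,(10-3v+5v^2)\ge 9.55\,v^2.\]
We next show that $\Gamma(v,v)\ge -4v^2$.
If $1+v\le c$, then $\Gamma(v,v)\ge 10v^2-4.7\,cv^2\ge 0$.
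Otherwise, $\psi(v)-p(1+v)=c\,(1+v)^4-1-5v$, and so
\[\Gamma(v,v)+4v^2=0.024-0.904\,v+10.144\,v^2+4.096\,v^3+1.024\,v^4-(1+v)\,\varphi(v).\]
If $v\le 0.14$, we use $\varphi(v)\le 13v^3$. The right side is then at least
\[0.024-0.904\,v+(10.144-8.904\,v-11.976\,v^2)\,v^2\ge 0.024-0.904\,v+8.6\,v^2,\]
which is positive since $0.904^2<0.82<4\cdot 0.024\cdot 8.6$.
If $v\ge 0.14$, we use $\varphi(v)\le 4.7v^2$. The right side is then at least
\[(0.024-0.904\,v+5.35\,v^2)+v^2\,(0.094-0.604\,v+1.024\,v^2).\]
The first bracket equals $0.0023$ at $v=0.14$ and increases from there,
and the second bracket has a negative discriminant.
Hence $\Gamma(v,v)\ge -4v^2$ in all cases.

Since $p$ is convex, the function $n\mapsto\Gamma(v,n)$ is concave on $[0,v]$.
Interpolating between $n=0$ and $n=v$ gives the first bound of the lemma.
If $v\le n\le 1$, then $\Gamma(v,n)=\Gamma(v,v)-(n-v)\,\varphi(v)$ and $\varphi(v)\le 4.7\,v$, which gives the second.
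\end{proof}

The three lemmas combine into the following bound.
Its term $3n|n|$ has zero mean, and it serves to move a surplus from the majority color at a point to the minority color.

\begin{theorem}
\label{thm:hub}
Every hub satisfies
\[h+\Lambda\ge 1+3n|n|+0.001\int q^2\dd\mu.\]
\end{theorem}

\begin{proof}
Let $\Psi$ be the left side minus the right side, and let $u=2n-v$.
By the definition of $\Lambda$, Lemma~\ref{lm:negative} and \eqref{eq:F1},
\begin{equation}
\Psi\ge\psi(v)-p(1+\min\{v,n\})+I-5vn+15n^2-3n|n|+10uS+D,
\label{eq:Psi}
\end{equation}
where $I=\int(0.842\,|q|^3-5v\xi^2)\dd\mu$.
If $v\ge 0$, then $I\ge -N\varphi(v)$ by \eqref{eq:F2}.
If $v\le 0$, then $I\ge 5|v|R\ge 0$.
The term with $p$ vanishes unless both $v$ and $n$ are positive.
We distinguish three cases.

\smallskip
\noindent\emph{Case 1: $n\le 0$.}
Here $N\le 1$, so Lemma~\ref{lm:D} gives $10uS+D\ge 10uS+7S^2\ge -25u^2/7$.
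If $v\ge 0$, then $\psi(v)+I\ge\Gamma(v,0)\ge 9.55\,v^2$ by Lemma~\ref{lm:Gamma}, and \eqref{eq:Psi} yields
\[7\Psi\ge 7\,(9.55\,v^2-5vn+18n^2)-25\,(2n-v)^2=41.85\,v^2+65\,vn+26\,n^2.\]
This is non-negative because $65^2=4225<4\cdot 41.85\cdot 26$.
If $v\le 0$, we use \eqref{eq:psi} instead and get $7\Psi\ge 3v^2+65\,vn+26\,n^2$, which is non-negative because $vn\ge 0$.

\smallskip
\noindent\emph{Case 2: $n>0$ and $v\le 0$.}
Let $a=-v$, so that $u=2n+a>0$. By \eqref{eq:psi} and \eqref{eq:Psi},
\[\Psi\ge 4a^2+5an+12n^2+10uS+D+5aR.\]
If $S\ge 0$, then all the terms are non-negative.
If $S<0$, then Lemma~\ref{lm:D} and the inequality $R\ge S^2/N$ give
\[10uS+D+5aR\ge 10uS+\frac{13+5n+5a}{1+n}\,S^2\ge-\frac{25\,(1+n)(2n+a)^2}{13+5n+5a}.\]
Therefore,
\begin{align*}
(13+5n+5a)\,\Psi & \ge(4a^2+5an+12n^2)(13+5n+5a)-25\,(1+n)(2n+a)^2\\
& =27a^2-35an+56n^2+20a^3+n\,(20a^2-15an-40n^2)\\
& \ge 27a^2-35an+13n^2,
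\end{align*}
where the last step uses $20a^2-15an\ge -3n^2$ and $n\le 1$.
The final form is non-negative because $35^2<4\cdot 27\cdot 13$.

\smallskip
\noindent\emph{Case 3: $n>0$ and $v>0$.}
Now \eqref{eq:Psi} gives
\[\Psi\ge\Gamma(v,n)-5vn+12n^2+10uS+D.\]
By Lemma~\ref{lm:D}, we always have $10uS+D\ge -5u^2$.
If $u\ge 0$, we even have $10uS+D\ge -3u^2$:
this is clear for $S\ge 0$, and it follows from $D\ge 9S^2$ for $S<0$.
We combine these bounds with Lemma~\ref{lm:Gamma}.
If $v\le n$, then
\[\Psi\ge -4v^2-4.7\,v(n-v)-5vn+12n^2-3\,(2n-v)^2=2.3\,v(n-v)\ge 0.\]
If $n\le v\le 2n$, then
\[\Psi\ge 9.55\,v^2-18.55\,vn+12n^2-3\,(2n-v)^2=6.55\,v(v-n)\ge 0.\]
If $v\ge 2n$, then
\[\Psi\ge 9.55\,v^2-18.55\,vn+12n^2-5\,(2n-v)^2=4.55\,v^2+1.45\,vn-8n^2\ge 0.\]
Thus $\Psi\ge 0$ in all cases.
\end{proof}

It remains to average this bound over the hub.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cone}]
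By Lemma~\ref{lm:test} and Theorem~\ref{thm:hub}, together with \eqref{eq:Q}, \eqref{eq:odd} and \eqref{eq:half1},
\[\EE\,h\ge\EE\,(h+\Lambda)\ge 1+\frac{t(C_4,U)}{1000}.\]
Let $H$ be a triangle-free $2$-regular graph with $k\ge 5$ vertices, and let $k_1,\ldots,k_j\ge 4$ be the lengths of its cycles.
Lemma~\ref{lm:power} and Jensen's Inequality give
\[\EE\prod_{i=1}^j\tr B^{k_i}\ge\EE\,h^{k/5}\ge(\EE\,h)^{k/5}\ge\left(1+\frac{t(C_4,U)}{1000}\right)^{k/5}.\]
By \eqref{eq:trace}, this is the inequality of Theorem~\ref{thm:cone} for the step graphon $W$,
and it extends to all graphons by continuity.
The statement on equality follows because $t(C_4,2W-1)>0$ unless $W=1/2$ almost everywhere.

The wheel $W_k=C_k^{+1}$ has $2k$ edges, so Theorem~\ref{thm:cone} shows that it is common for every $k\ge 5$.
The cases $k=3$ and $k=4$ of Theorem~\ref{thm:main} are Proposition~\ref{prop:known}.
\end{proof}

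\section{Conclusion}
\label{sec:concl}

We have determined which wheels are common and, more generally,
for which $2$-regular graphs $H$ the graph $H^{+1}$ is common.
We did not try to optimize the constant $1/1000$ in Theorem~\ref{thm:cone}.

Our argument is specific to a single added vertex.
With $a$ added vertices, the neighborhood measure has density $\prod_{i=1}^a(1+\sigma U(x_i,y))$.
For $a\ge 2$, the average of this product over the two colors is no longer constant,
and the proof of Lemma~\ref{lm:half} does not carry over.
We leave the following problem open.

\begin{problem}
\label{prob:3}
Is the graph $C_k^{+a}$ common for all $k\ge 4$ and all $a\ge 1$?
\end{problem}

For even $k$, Problem~\ref{prob:3} is a special case of another conjecture from~\cite{GrzLLV22},
which asserts that $H^{+a}$ is common for every connected graph $H$ with the Sidorenko property.
The case $k=4$, and the case of even $k$ with $a=2$, are settled in that paper.
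Theorem~\ref{thm:main} suggests that the parity of $k$ plays no role.

\end{document}
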